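\documentclass[abstracton,paper=a4,fontsize=11pt,DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large The inertialess limit of the Vlasov-Stokes equations\\ for weak solutions of finite energy}

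\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that weak solutions of the Vlasov-Stokes equations for sedimenting particles in $\IR^3$ converge to the solution of the transport-Stokes system as the particle inertia vanishes. The data have finite kinetic energy, and a rearrangement of their spatial density lies in $L^p$ for some $p\geq3$. This is the whole range in which the limit system is known to be well posed. For bounded data, six velocity moments suffice. We assume neither smoothness, nor smallness, nor well-preparedness. For $p>3$ we obtain the optimal rate of convergence.
\end{abstract}

\section{Introduction}

A dilute cloud of heavy particles which settles in a viscous fluid of negligible inertia is described by the Vlasov-Stokes equations
\begin{equation}\label{eq:VS}
\begin{aligned}
\partial_t f+v\cdot\nabla_x f+\lambda\dv_v\big((g+u-v)f\big)&=0, & f(0)&=f_0,\\
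-\Delta u+\nabla P&=\int_{\IR^3}(v-u)f\dd v, & \dv u&=0.
\end{aligned}
\end{equation}
The unknowns are the particle density $f(t,x,v)\geq0$, where $x,v\in\IR^3$, and the fluid velocity $u$ and pressure $P$. The unit vector $g$ is the direction of gravity, and $1/\lambda$ measures the inertia of the particles. We normalize the total mass to one and write
\[
\rho:=\int_{\IR^3}f\dd v,\qquad \rho_0:=\int_{\IR^3}f_0\dd v,\qquad M_k:=\int_{\IR^3\times\IR^3}|v|^kf_0\dd x\dd v.
\]
For large $\lambda$, friction drives the particle velocities towards $g+u$, and one expects the transport-Stokes system
\begin{equation}\label{eq:TS}
\begin{aligned}
\partial_t\rho_\ast+(g+u_\ast)\cdot\nabla\rho_\ast&=0, & \rho_\ast(0)&=\rho_0,\\
-\Delta u_\ast+\nabla P&=\rho_\ast g, & \dv u_\ast&=0.
\end{aligned}
\end{equation}
This system is derived from particle dynamics in \cite{Hof18a,HS25}. Mecherbet and Sueur \cite[Theorem 2.1]{MS22} showed that for $\rho_0\in L^1\cap L^p$, $p\geq3$, it has a unique global solution with $\rho_\ast\in C([0,\infty);L^1\cap L^p)$. The field $g+u_\ast$ is log-Lipschitz, and its flow transports $\rho_0$ to $\rho_\ast$. We are not aware of a uniqueness result for general data in $L^p$ with $p<3$.

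The limit $\lambda\to\infty$ was first justified by H\"ofer \cite{Hof18b}, for compactly supported $f_0\in W^{1,\infty}$ and without a rate. The strongest result known to us is due to H\"ofer and Schubert \cite[Theorem 2.3]{HS23}. They obtain the rate $1/\lambda$ in the $2$-Wasserstein distance if $f_0\in L^\infty$, $M_k<\infty$ for some $k>9$, and one of three further conditions holds:
\begin{equation}\label{eq:three}
f_0\in L^1_vL^\infty_x,\qquad \|f_0\|_{L^\infty}\text{ is small},\qquad \int|v-g-u_\ast(0,x)|^2f_0\dd x\dd v\text{ is small}.
\end{equation}
Both proofs rely on a Lipschitz bound for $u$ that is uniform in $\lambda$. For related limits with a regularized interaction or with a Navier-Stokes fluid, see \cite{Jab00,GJV04,HM24,Ert22}.

\subsection{Main result}

By a \emph{weak solution} on $(0,T)$ we mean a distributional solution of \eqref{eq:VS} with
\[
0\leq f\in L^\infty(0,T;L^1\cap L^3),\qquad |v|^2f\in L^\infty(0,T;L^1),\qquad u\in L^\infty(0,T;\dot H^1),
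\]
where $\dot H^1:=\{u\in L^6(\IR^3):\nabla u\in L^2(\IR^3)\}$.

During an initial layer of length $1/\lambda$, particles with different velocities are displaced relative to each other. We therefore formulate our hypothesis in terms of the most concentrated density that such displacements can produce. Let $f_0^\sharp(\cdot,v)$ be the symmetric decreasing rearrangement of $f_0(\cdot,v)$, and set
\[
\rho_0^\sharp:=\int_{\IR^3}f_0^\sharp(\cdot,v)\dd v.
\]
Rearrangement preserves the norms of $f_0(\cdot,v)$. Hence the Hardy-Littlewood inequality, Minkowski's inequality and the usual interpolation of moments give
\begin{equation}\label{eq:sharp}
\|\rho_0\|_{L^p}\leq\|\rho_0^\sharp\|_{L^p}\leq\min\Big\{\|f_0\|_{L^1_vL^p_x},\ C_p\|f_0\|_{L^\infty}^{1-1/p}M_{3(p-1)}^{1/p}\Big\}.
\end{equation}
For products $f_0=\rho_0(x)\varphi(v)$, the first inequality is an equality. We denote the Wasserstein distances by $W_q$ and write $f_\ast:=\rho_\ast\otimes\delta_{v=g+u_\ast}$.

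\begin{theorem}\label{th:main}
Let $f_0\in L^3(\IR^3\times\IR^3)$ be a probability density with
\[
M_2<\infty\qquad\text{and}\qquad\rho_0^\sharp\in L^3(\IR^3),
\]
and let $T>0$. Then \eqref{eq:VS} has a weak solution on $(0,T)$ for every $\lambda>0$, and every family $(f_\lambda,u_\lambda)$ of weak solutions has the following properties.
\begin{enumerate}[label=(\roman*)]
\item As $\lambda\to\infty$, for every $t_0\in(0,T)$,
\[
\sup_{t\leq T}\Big(\|\rho_\lambda(t)-\rho_\ast(t)\|_{L^1}+W_2(\rho_\lambda(t),\rho_\ast(t))\Big)+\sup_{t_0\leq t\leq T}W_2(f_\lambda(t),f_\ast(t))\to0.
\]
\item Let $p\in[3,\infty)$ and $q\in[1,2]$ be such that $\rho_0^\sharp\in L^p$ and $M_{2q}<\infty$. There are $C,c,\lambda_0>0$ such that, for $\lambda\geq\lambda_0$ and almost all $t\leq T$,
\begin{gather*}
W_q(\rho_\lambda(t),\rho_\ast(t))\leq C\gamma_\lambda,\\
W_q(f_\lambda(t),f_\ast(t))+\sup_{y\in\IR^3}\|u_\lambda(t)-u_\ast(t)\|_{L^2(B_1(y))}\leq Ce^{-c\lambda t}E_0+C\gamma_\lambda.
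\end{gather*}
Here $E_0^2:=\int|v-g-u_\ast(0,x)|^2f_0\dd x\dd v$ and
\[
\gamma_\lambda:=\lambda^{-1}\ \text{ if }p>3,\qquad \gamma_\lambda:=\lambda^{-1}\exp\big(C(\log\lambda)^{2/3}\big)\ \text{ if }p=3.
\]
The constants depend only on $T$, $p$, $q$, $M_{2q}$ and $\|\rho_0^\sharp\|_{L^p}$, except that $\lambda_0$ depends on the function $\rho_0^\sharp$ if $p=3$.
\item If $\int(v-g-u_\ast(0,x))f_0\dd x\dd v\neq0$, then $\liminf_{\lambda\to\infty}\lambda\sup_{t\leq T}W_1(\rho_\lambda(t),\rho_\ast(t))>0$.
\end{enumerate}
\end{theorem}

Part (ii) always applies with $p=3$ and $q=1$, and by (iii) the rate $1/\lambda$ is optimal. The assumption $f_0\in L^3$ only serves to give \eqref{eq:VS} its usual weak meaning, and this norm does not enter the constants. By \eqref{eq:sharp}, the theorem has the following consequence.

\begin{corollary}\label{co:bounded}
Let $f_0$ be a bounded probability density with $M_k<\infty$. If $k\geq6$, all conclusions of Theorem \ref{th:main} hold with $q=2$. If $k>6$, they hold with $q=2$ and $\gamma_\lambda=1/\lambda$.
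\end{corollary}

Thus the convergence estimates of \cite{HS23} hold without any of the conditions \eqref{eq:three}, and with $k>6$ instead of $k>9$. For their uniform bounds, see Remark \ref{re:HS}. No moment of order less than six guarantees $\rho_0\in L^3$, as the data $f_0=\one_{\{|v|\leq R(x)\}}$ show.

For the data considered in \cite{Hof18b}, we also obtain rates in the strong norms used there.

\begin{theorem}\label{th:smooth}
Let $f_0\in W^{1,\infty}(\IR^3\times\IR^3)$ be a compactly supported probability density, and let $(f_\lambda,u_\lambda)$ be the solution constructed in \cite{Hof18b}. Then, for $T>0$, $0\leq\alpha<1$ and large $\lambda$,
\[
\|\rho_\lambda-\rho_\ast\|_{C^{0,\alpha}((0,T)\times\IR^3)}\leq C\lambda^{\alpha-1},\qquad
\|u_\lambda(t)-u_\ast(t)\|_{W^{1,\infty}}\leq C\big(e^{-c\lambda t}+\lambda^{-1}\big)\quad(t\leq T).
\]
\end{theorem}

Theorem \ref{th:main} does not cover all data of finite energy. We do not know whether $\rho_0^\sharp$ can be replaced by $\rho_0$, whether convergence along subsequences persists below $L^3$, or whether the extra factor in $\gamma_\lambda$ is needed for $p=3$. Uniqueness of weak solutions to \eqref{eq:VS} is neither claimed nor used.

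\subsection{Idea of the proof}

Under our assumptions no Lipschitz bound for $u$ is available, and we cannot rule out that some particles form clusters which the fluid hardly resists. Such clusters could fall with speed of order $\lambda$. A mass $\beta$ of them could then feed energy of order $\lambda\beta$ into the fluid, which might compress further particles. We show that this process does not amplify itself.

We call a particle \emph{good} if its initial speed is at most $\lambda$ and the strain along its trajectory is small in the norm
\begin{equation}\label{eq:N}
\cN(h):=\bigg(\sum_{k\geq0}\Big(\int_{I_k}|h|\dd t\Big)^2\bigg)^{1/2},\qquad I_k:=\Big[\frac k\lambda,\frac{k+1}\lambda\Big).
\end{equation}
The square sum reflects that, because $\dv u=0$, the compression is quadratic in the strain. Good particles with a common initial velocity are hardly compressed at all. Hence the density of all good particles is controlled by $\rho_0^\sharp$.

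Suppose that the bad particles have mass at most $\beta\lesssim\lambda^{-2}$. The main estimate says that then, for each initial velocity of size at most $\lambda$, the initial positions that lead to large strain fill a volume $O(\beta^{3/2})$. Since $\rho_0^\sharp\in L^3$, they carry mass $o(\beta)$, and a continuity argument closes. The difficulty is the strain created by the bad particles, whose density is not controlled. Fast ones spend little time near a given trajectory. Slow ones can exert a large force only if much faster ones are nearby, and this happens rarely.

Several tools are adapted from earlier work. The coercivity of the friction and the ODE analysis of neighbouring characteristics come from \cite{Hof18b}, and the comparison in Section \ref{sec:error} follows the modulated energy argument of \cite{HS23}. Integrating a two-point estimate along trajectories is an idea of \cite{CD08}. The distinction between slow and fast particles goes back to \cite{Pfa92,Sch91}, and Lemma \ref{lem:occupation} is a Morawetz-type estimate in the spirit of \cite{LP92}. Viewing $f$ as a superposition of monokinetic phases is the multiphasic approach, see \cite{BEH26}.

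\subsection{Plan of the paper}

In Section 2, we construct weak solutions and prove estimates for the fluid velocity and for the compression of the particles. In Section 3, we bound the mass of the bad particles. In Section 4, we deduce Theorems \ref{th:main} and \ref{th:smooth}.

\section{Weak solutions of the Vlasov-Stokes equations}

In this section $f_0\in L^3$ is a probability density with $M_2<\infty$. From now on we omit the index $\lambda$ and write $\eps:=1/\lambda$, $\xi=(x,v)$ and $\mu:=f_0\dd\xi$. The norm of $L^s(\IR^3)$ is denoted by $\|\cdot\|_s$. For $\cA\subset\IR^6$, the norm and scalar product of $L^2(\cA,\mu)$ are denoted by $\|\cdot\|_\cA$ and $\langle\cdot,\cdot\rangle_\cA$, without index if $\cA=\IR^6$.

\subsection{Existence and characteristics}

\begin{lemma}\label{lem:existence}
For all $\lambda,T>0$, there is a weak solution of \eqref{eq:VS} on $(0,T)$.
\end{lemma}

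\begin{proof}
Approximate $f_0$ in $L^1\cap L^3$ by probability densities $f_0^n\in C_c^\infty$ with bounded second moments. Let $(f^n,u^n)$ be the solutions given by \cite[Proposition 2.3]{Hof18b}. We have $\|f^n(t)\|_{L^3}=e^{2\lambda t}\|f_0^n\|_{L^3}$. The energy identities \cite[Lemmas 2.1 and 2.2]{Hof18b} bound $\int(|v|^2+|u^n|^2)f^n$ and $\|\nabla u^n\|_2$ on $(0,T)$, uniformly in $n$. Let $(f,u)$ be the weak-$\ast$ limit of a subsequence.

The equation bounds $\partial_tf^n$ in $L^\infty(0,T;H^{-1}_{\mathrm{loc}})$, so $f^n\to f$ in $C([0,T];H^{-1}_{\mathrm{loc}})$. As $u^n\rightharpoonup u$ in $L^2(0,T;H^1_{\mathrm{loc}})$, we get $u^nf^n\to uf$ in distributions. Finally, $\int_{\{|v|>R\}}|v-u^n|f^n\leq C/R$ by the Cauchy-Schwarz inequality. Thus we can pass to the limit in both equations.
\end{proof}

Let $(f,u)$ be any weak solution. The field $(v,\lambda(g+u-v))$ lies in $L^\infty(0,T;H^1_{\mathrm{loc}})$ and has divergence $-3\lambda$. Its quotient by $1+|\xi|$ lies in $L^\infty(0,T;L^1+L^\infty)$, because
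\[
\int_{\{1+|v|<|u(x)|\}}\frac{|u(x)|}{1+|v|}\dd\xi\leq C\int_{\{|u|>1\}}|u|^3\dd x\leq C\|u\|_6^6.
\]
For such fields, the theory of DiPerna and Lions \cite[Sections II and III]{DL89} provides a flow $(X,V)(t,\xi)$, defined for almost every $\xi$, which transports $\mathrm{d}\xi$ to $e^{3\lambda t}\dd\xi$. It is the limit of the flows of the mollified fields, locally in measure and uniformly in time. Moreover, every solution of the continuity equation in $L^\infty(0,T;L^1\cap L^2)$ is the push-forward of its initial datum. Thus $f(t)=(X,V)(t)_\#\mu$, and
\begin{gather}
\dot X=V,\qquad\eps\dot V=g-F,\qquad F:=V-u(t,X),\label{eq:char}\\
V(t)=e^{-\lambda t}v+\lambda\int_0^te^{-\lambda(t-s)}\big(g+u(s,X(s))\big)\dd s.\label{eq:Duhamel}
\end{gather}

Splitting the integral at $|v|=R$ gives $\rho\leq CR^2\|f\|_{L^3_v}+R^{-2}\int|v|^2f\dd v$. Optimizing in $R$ shows that $\rho\in L^\infty(0,T;L^{3/2})$, with a bound that may depend on $\lambda$. Hence $F$ and $\dot V$ belong to $L^\infty(0,T;L^2(\mu))$, which justifies the energy computations below.

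\subsection{Estimates for the fluid velocity}

Fix a time $t$. For $\varphi\in L^1(\mu)$, let $[\varphi]$ be the density of the measure $X(t)_\#(\varphi\mu)$, and set $\rho_\cA:=[\one_\cA]$. If $\varphi$ vanishes outside $\cA$, then $[|\varphi|]\leq[|\varphi|^m]^{1/m}\rho_\cA^{1-1/m}$ by H\"older's inequality. Therefore
\begin{equation}\label{eq:push}
\big\|[|\varphi|]\big\|_\ell\leq\|\varphi\|_{L^m(\mu)}\|\rho_\cA\|_s^{1-1/m},\qquad\frac1\ell=\frac1m+\frac1s\Big(1-\frac1m\Big).
\end{equation}
The Oseen tensor $\Phi(x)=\frac1{8\pi}\big(\frac{\mathrm{Id}}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ satisfies
\begin{equation}\label{eq:Phi}
|\Phi(x)|\leq\frac1{4\pi|x|},\qquad|\Phi(x)-\Phi(y)|\leq C_\Phi|x-y|\big(|x|^{-2}+|y|^{-2}\big).
\end{equation}
We write $\cI\sigma:=C_\Phi|\cdot|^{-2}\ast\sigma$ and recall the Hardy-Littlewood-Sobolev inequality
\begin{equation}\label{eq:HLS}
\|\cI\sigma\|_{m}\leq C\|\sigma\|_\ell,\qquad\frac1m=\frac1\ell-\frac13,\quad1<\ell<3.
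\end{equation}
For vector fields $\varphi\in L^2(\cA,\mu)$, extended by zero, we define
\[
S\varphi:=\Phi\ast[\varphi],\qquad K_\cA\varphi:=\one_\cA\,(S\varphi)\circ X.
\]
Finally, let $\chi_r(y):=(1+|y|^2/r^2)^{-1/2}$ for $r>0$.

\begin{lemma}\label{lem:fluid}
For $\varphi,\psi\in L^2(\cA,\mu)$, we have
\begin{equation}\label{eq:K}
\langle\varphi,K_\cA\psi\rangle_\cA=\int\nabla S\varphi:\nabla S\psi\dd x,\qquad\|\nabla S\varphi\|_2^2\leq C\|\rho_\cA\|_{3/2}\|\varphi\|_\cA^2.
\end{equation}
In particular, $R_\cA:=(1+K_\cA)^{-1}$ is symmetric and $(1+C\|\rho_\cA\|_{3/2})^{-1}\leq R_\cA\leq1$. Moreover, for all $r\geq\mu(\cA)$ and $y\in\IR^3$,
\begin{equation}\label{eq:local}
\|\chi_r(X-y)\varphi\|_\cA\leq2\|\chi_r(X-y)(1+K_\cA)\varphi\|_\cA.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:push}, $\|[|\varphi|]\|_{6/5}\leq\|\rho_\cA\|_{3/2}^{1/2}\|\varphi\|_\cA$. Hence $S\varphi$ is the solution in $\dot H^1$ of the Stokes equations with force $[\varphi]$. Testing these equations with $S\psi$ and using the Sobolev inequality gives \eqref{eq:K}.

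For \eqref{eq:local}, write $\chi:=\chi_r(X-y)$, and let a tilde denote evaluation at a second label $\tilde\xi$. By the symmetry of $\Phi$,
\[
\langle\chi^2\varphi,K_\cA\varphi\rangle_\cA=\langle\chi\varphi,K_\cA(\chi\varphi)\rangle_\cA+\frac12\int_\cA\int_\cA(\chi-\tilde\chi)^2\,\varphi\cdot\Phi(X-\tilde X)\tilde\varphi\dd\mu\dd\tilde\mu.
\]
The first term is nonnegative. The function $1/\chi_r$ is Lipschitz with constant $1/r$, and $|\chi-\tilde\chi|\leq1$. Therefore $(\chi-\tilde\chi)^2\leq\chi\tilde\chi|X-\tilde X|/r$, and the second term is at least
\[
-\frac1{8\pi r}\Big(\int_\cA\chi|\varphi|\dd\mu\Big)^2\geq-\frac12\|\chi\varphi\|_\cA^2.
\]
Thus $\frac12\|\chi\varphi\|_\cA^2\leq\langle\chi\varphi,\chi(1+K_\cA)\varphi\rangle_\cA$, which implies \eqref{eq:local}.
\end{proof}

In this notation, the fluid equation in \eqref{eq:VS} reads $u=SF$. Hence $V=(1+K_{\IR^6})F$, and \eqref{eq:K} gives
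\begin{equation}\label{eq:FbyV}
\|F\|^2+\|\nabla u\|_2^2=\langle F,V\rangle\leq\|V\|^2.
\end{equation}
Moreover, by \eqref{eq:Phi},
\begin{equation}\label{eq:twopoint}
|u(t,x)-u(t,y)|\leq|x-y|\big(H(t,x)+H(t,y)\big),\qquad H:=\cI[|F|].
\end{equation}
Note that $H\in L^\infty(0,T;L^2)$ by \eqref{eq:HLS}.

\subsection{Estimates for the particle density}

The norm $\cN$ from \eqref{eq:N} satisfies
\begin{equation}\label{eq:Nbounds}
\cN(h)\leq\int|h|\dd t,\qquad\cN(h)^2\leq\eps\int|h|^2\dd t.
\end{equation}
We measure the strain along a trajectory by
\[
\Lambda(t,\xi):=\cN\big(\one_{(0,t)}H(\cdot,X(\cdot,\xi))\big).
\]
Almost all trajectories are bounded, the flow has constant Jacobian, and $H$ is locally integrable. So, for almost every $\xi$, the function $\Lambda(\cdot,\xi)$ is finite, continuous and nondecreasing, and it vanishes at $t=0$.

\begin{lemma}\label{lem:compression}
There are universal constants $c_0,C_0>0$ with $e^{C_0c_0}\leq2$ such that the following holds. For $t\leq T$, $\eta\leq c_0$ and almost every $v$, all measurable $\phi\geq0$ satisfy
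\begin{equation}\label{eq:compression}
\int_{\{x\,:\,\Lambda(t,x,v)<\eta\}}\phi(X(t,x,v))\dd x\leq e^{C_0\eta}\int_{\IR^3}\phi\dd y.
\end{equation}
\end{lemma}

\begin{proof}
We begin with an ODE estimate. Suppose that $\zeta,h\geq0$, $\zeta(0)=0$ and $\dot\zeta\leq h-\lambda\zeta(1-\zeta)$. As long as $\zeta\leq1/2$, we have for $s\in I_k$
\begin{equation}\label{eq:zeta}
\zeta(s)\leq\int_0^se^{-\lambda(s-s')/2}h(s')\dd s'\leq C\sum_{j\leq k}e^{-(k-j)/2}\int_{I_j}h.
\end{equation}
If $\cN(h)$ is below a universal constant, then $\zeta$ therefore stays below $1/2$, and Young's inequality gives
\begin{equation}\label{eq:zeta2}
\sup\zeta^2+\lambda\int\zeta^2\leq C\cN(h)^2.
\end{equation}

Now let $u$ be any divergence free field such that $u$, $\nabla u$ and $H$ are bounded and continuous in $x$ and \eqref{eq:twopoint} holds. Then $|\nabla u|\leq2H$. Fix $v$, and let $x\neq x'$ belong to the domain of integration in \eqref{eq:compression}. Denote the corresponding trajectories by $X$ and $X'$.

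The difference $Y:=X-X'$ satisfies $\eps\ddot Y+\dot Y=u(X)-u(X')$ and $\dot Y(0)=0$. As long as $Y\neq0$, the ODE estimate applies to $\zeta=\eps|\dot Y|/|Y|$, with $h=\one_{(0,t)}(H(X)+H(X'))$. So $|Y(t)|\geq e^{-\lambda t/2}|x-x'|$ if $c_0$ is small. Thus $X(t,\cdot,v)$ is injective on the domain of integration.

As long as $\nabla_xX$ is invertible, the matrix $A:=\nabla_xV(\nabla_xX)^{-1}$ satisfies
\[
\eps\dot A+A+\eps A^2=\nabla u(X),\qquad A(0)=0.
\]
The ODE estimate applies to $\zeta=\eps|A|$ with $h=2\cdot\one_{(0,t)}H(X)$. In particular $A$ is bounded, so $\nabla_xX$ stays invertible up to time $t$. Since $\tr\nabla u=0$,
\begin{equation}\label{eq:logdet}
\log\det\nabla_xX(t)=\int_0^t\tr A\dd s=-\eps\tr A(t)-\eps\int_0^t\tr A^2\dd s.
\end{equation}
By \eqref{eq:zeta2}, this is at most $C_0\eta$ in modulus. The change of variables formula yields \eqref{eq:compression}.

In the general case, let $u^n$ and $H^n$ be mollifications of $u$ and $H$ in $x$. They still satisfy \eqref{eq:twopoint}. The associated flows converge locally in measure, uniformly in time. Furthermore,
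\[
\int_0^T|H^n(s,X^n)-H(s,X)|\dd s\to0\qquad\text{locally in measure}.
\]
Indeed, this is clear for $H\in C_c$, and the general case follows by approximating $H$ in $L^1(0,T;L^2)$, since all the flows have the same Jacobian. Along a subsequence, we thus have $X^n(t)\to X(t)$ and $\Lambda^n(t)\to\Lambda(t)$ almost everywhere. Fatou's lemma gives
\[
\int_{\{\Lambda(t)<\eta\}}\phi(X(t),v)\dd\xi\leq e^{C_0\eta}\int_{\IR^6}\phi\dd y\dd v\qquad\text{for }0\leq\phi\in C_c(\IR^6).
\]
Taking products from a countable dense family of test functions, we obtain the assertion.
\end{proof}

Let $\omega(s)$ be the $L^3$-norm of $\rho_0^\sharp$ on the ball of volume $s$ around the origin. If $\rho_0^\sharp\in L^p$ with $p\geq3$, then $\omega(s)\to0$ as $s\to0$, and $\omega(s)\leq s^{1/3-1/p}\|\rho_0^\sharp\|_p$.

\begin{lemma}\label{lem:density}
If $\cA\subset\{\Lambda(t)<c_0\}$, then $\|\rho_\cA(t)\|_p\leq2\|\rho_0^\sharp\|_p$. If $\cA\subset\IR^6$ is any measurable set with $|\{x:(x,v)\in\cA\}|\leq s$ for almost every $v$, then $\mu(\cA)\leq s^{2/3}\omega(s)$.
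\end{lemma}

\begin{proof}
Let $\phi\geq0$. By \eqref{eq:compression}, the rearrangement of $x\mapsto\one_\cA\phi(X(t,x,v))$ is at most $\phi^\sharp(2^{-1/3}x)$. We apply the Hardy-Littlewood inequality for each $v$ and get
\[
\int\phi\rho_\cA\dd y\leq\int\rho_0^\sharp(x)\phi^\sharp(2^{-1/3}x)\dd x\leq2\|\rho_0^\sharp\|_p\|\phi\|_{p'}.
\]
In the second case, the same inequality bounds $\mu(\cA)$ by the integral of $\rho_0^\sharp$ over the ball of volume $s$, and H\"older's inequality concludes the proof.
\end{proof}

\section{Uniform estimates}

From now on, $p$ and $q$ are as in Theorem \ref{th:main}(ii), the constants $C$ and $c$ depend only on the quantities listed there, and $\lambda$ is large. We set
\[
\beta:=4(1+M_{2q})\eps^{2q},\qquad\text{so that}\qquad\eps^4\leq\eps^{2q}\leq\beta\leq C\eps^2.
\]
The sets of good and bad particles at time $t$ are
\[
\cG_t:=\{\xi:|v|\leq\lambda,\ \Lambda(t,\xi)<c_0\},\qquad\cB_t:=\IR^6\setminus\cG_t.
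\]

\begin{proposition}\label{pro:bad}
There is $\lambda_0$, as in Theorem \ref{th:main}(ii), such that $\mu(\cB_T)\leq\beta$ for $\lambda\geq\lambda_0$. Moreover, for every $\eta\in(0,c_0]$,
\[
\mu\big(\{|v|>\lambda\}\cup\{\Lambda(T)\geq\eta\}\big)=o(\beta)\qquad\text{as }\lambda\to\infty.
\]
\end{proposition}

The proof is a continuity argument. In Sections \ref{sec:energy}--\ref{sec:badstrain}, we fix $t_1\leq T$, write $\cG:=\cG_{t_1}$ and $\cB:=\cB_{t_1}$, and assume that
\begin{equation}\label{eq:bootstrap}
b:=\mu(\cB)\leq\beta.
\end{equation}
All times are restricted to $(0,t_1)$, and $I_k$ stands for $I_k\cap(0,t_1)$. By Lemmas \ref{lem:density} and \ref{lem:fluid},
\begin{equation}\label{eq:rhoG}
\|\rho_\cG\|_1+\|\rho_\cG\|_p\leq C,\qquad c\leq R_\cG\leq1.
\end{equation}
We split $u=u_\cG+u_\cB$ and $H=H_\cG+H_\cB$, where $u_\cA:=S(F\one_\cA)$ and $H_\cA:=\cI[|F|\one_\cA]$. Then
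\begin{equation}\label{eq:split}
F=R_\cG\big(V-u_\cB(X)\big)\ \text{ on }\cG,\qquad(1+K_\cB)F=V-u_\cG(X)\ \text{ on }\cB.
\end{equation}

\subsection{Estimates for the particle and fluid velocities}\label{sec:energy}

Let $\kappa(t):=1+\lambda^{1/3}e^{-\lambda t/2}$, and note that $\int_0^T\kappa^2\dd t\leq C$.

\begin{lemma}\label{lem:energy}
We have
\begin{gather}
\|V\|+\|F\|+\|\nabla u_\cB\|_2\leq C,\qquad\|u_\cG\|_\infty\leq C\kappa,\qquad\int_\cB|F|\dd\mu\leq C\eps,\label{eq:uniform}\\
\eps\sup_t\|V\|_\cB^2+\int_0^{t_1}\big(\|F\|_\cB^2+\|\nabla u_\cB\|_2^2\big)\dd t\leq C\big(\eps\|v\|_\cB^2+\lambda b\big)\leq C\lambda\beta.\label{eq:badenergy}
\end{gather}
\end{lemma}

\begin{proof}
Let $N:=1+\sup_t\|V\|$, which is finite. By \eqref{eq:FbyV}, \eqref{eq:K} and \eqref{eq:rhoG}, the norms $\|F\|$, $\|\nabla u\|_2$, $\|\nabla u_\cG\|_2$ and $\|\nabla u_\cB\|_2$ are at most $CN$. In particular,
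\[
\|u(X)\|_{L^3(\cG,\mu)}\leq\|u\|_6\|\rho_\cG\|_2^{1/3}\leq CN.
\]
Since $|v|\leq\lambda$ on $\cG$, we have $\|v\|_{L^3(\cG,\mu)}\leq C\lambda^{1/3}$. Thus \eqref{eq:Duhamel} gives $\|F\|_{L^3(\cG,\mu)}\leq C(N+\kappa)$, and
\begin{equation}\label{eq:uG}
|u_\cG(y)|\leq\|F\|_{L^3(\cG,\mu)}\Big(\int\frac{\rho_\cG(x)}{|x-y|^{3/2}}\dd x\Big)^{2/3}\leq C(N+\kappa).
\end{equation}

On $\cB$, equations \eqref{eq:char}, \eqref{eq:split} and \eqref{eq:K} yield
\begin{align*}
\frac\eps2\frac{\mathrm d}{\mathrm dt}\|V\|_\cB^2+\|F\|_\cB^2+\|\nabla u_\cB\|_2^2&=\langle g,V\rangle_\cB-\langle F,u_\cG(X)\rangle_\cB\\
&\leq b^{1/2}\|V\|_\cB+\frac12\|F\|_\cB^2+\frac b2\|u_\cG\|_\infty^2.
\end{align*}
We integrate in time and use $Tb^{1/2}\sup_t\|V\|_\cB\leq\frac\eps8\sup_t\|V\|_\cB^2+C\lambda b$. This shows that the left hand side of \eqref{eq:badenergy} is at most
\begin{equation}\label{eq:badN}
C\big(\eps\|v\|_\cB^2+\lambda b+bN^2\big).
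\end{equation}
By H\"older's inequality, $\|v\|_\cB^2\leq C\beta^{1-1/q}\leq C\lambda^2\beta$. As $\beta\leq C\eps^2$, the quantity \eqref{eq:badN} is at most $C\eps(1+\eps N^2)$. In particular, $\|V\|_\cB\leq C(1+\eps^{1/2}N)$.

On $\cG$, we have $\eps\dot V=g-R_\cG(V-u_\cB(X))$ and $\|u_\cB(X)\|_\cG\leq C\|\nabla u_\cB\|_2$. Hence
\[
\eps\frac{\mathrm d}{\mathrm dt}\|V\|_\cG\leq-c\|V\|_\cG+1+C\|\nabla u_\cB\|_2,
\]
and therefore
\[
\|V\|_\cG\leq C+C\Big(\lambda\int_0^{t_1}\|\nabla u_\cB\|_2^2\dd t\Big)^{1/2}\leq C(1+\eps^{1/2}N).
\]
Altogether, $N\leq C(1+\eps^{1/2}N)$, so $N\leq C$ for large $\lambda$. The assertions follow from \eqref{eq:uG}, \eqref{eq:badN} and $\int_\cB|F|\dd\mu\leq\beta^{1/2}\|F\|$.
\end{proof}

Next, we follow a test particle $\xi'=(x',v')$ with $|v'|\leq\lambda$ until it turns bad. We denote its trajectory by $(X',V')$ and set
\[
\tau:=\sup\{t\leq t_1:\Lambda(t,\xi')<c_0\},\qquad J_k:=I_k\cap(0,\tau).
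\]
Note that $\tau=t_1$ if $\xi'\in\cG$.

\begin{lemma}\label{lem:test}
For almost every such $\xi'$,
\begin{gather}
|V'(t)|\leq e^{-\lambda t}|v'|+C\kappa(t)\qquad\text{for }t<\tau,\label{eq:test1}\\
\sup_{J_k}|V'|+\int_{J_k}|\dot V'|\dd t\leq C\big(1+\lambda e^{-k/2}\big).\label{eq:test2}
\end{gather}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{eq:uniform},
\[
|u_\cB(y)|^2\leq CH(y)\int_\cB|F|\dd\mu\leq C\eps H(y).
\]
Since $\int_{J_k}H(X')\dd t\leq c_0$, this gives $\int_{J_k}|u_\cB(X')|\dd t\leq C\eps$. Together with the bound on $u_\cG$, we get $\int_{J_k}|u(X')|\dd t\leq C\eps(1+\lambda^{1/3}e^{-k/2})$. Inserting this into \eqref{eq:Duhamel} proves \eqref{eq:test1}, and then \eqref{eq:char} gives \eqref{eq:test2}.
\end{proof}

In the next two subsections, $v'$ is fixed outside a null set, with $|v'|\leq\lambda$. For a function $\phi(t,y)\geq0$, we write $\phi^\tau(t,x'):=\one_{\{t<\tau\}}\phi(t,X'(t))$. By Lemma \ref{lem:compression} and Fubini's theorem,
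\begin{equation}\label{eq:sheet}
\int_{\IR^3}\phi^\tau(t,x')\dd x'\leq2\int_{\IR^3}\phi(t,y)\dd y\qquad\text{for almost all }t.
\end{equation}
Norms $\|\cdot\|_s$ of functions of the test particle are taken with respect to $x'$.

\subsection{The strain generated by the good particles}

\begin{lemma}\label{lem:goodstrain}
For $\eta>0$, we have $|\{x':\cN(H_\cG^\tau)\geq\eta\}|\leq C_\eta\beta^{3/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:test1} and \eqref{eq:uniform}, we have $|F|\leq e^{-\lambda t}|v|+C\kappa+|u_\cB(X)|$ on $\cG$. Thus $H_\cG\leq H_1+CH_2+H_3$, where
\[
H_1:=e^{-\lambda t}\,\cI[|v|\one_\cG],\qquad H_2:=\kappa\,\cI\rho_\cG,\qquad H_3:=\cI(\rho_\cG|u_\cB|).
\]
We use \eqref{eq:HLS} and \eqref{eq:rhoG}, and for $H_1$ also \eqref{eq:push} with $m=2q$ and $s=3$. This gives
\[
\|H_1\|_{3q}\leq Ce^{-\lambda t},\qquad\|H_2\|_{6q}\leq C\kappa,\qquad\|H_3\|_6\leq C\|\rho_\cG\|_3\|u_\cB\|_6\leq C\|\nabla u_\cB\|_2.
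\]
By \eqref{eq:Nbounds}, Minkowski's inequality, \eqref{eq:sheet} and \eqref{eq:badenergy},
\[
\|\cN(H_1^\tau)\|_{3q}\leq C\eps,\qquad\|\cN(H_2^\tau)^2\|_{3q}\leq C\eps,\qquad\|\cN(H_3^\tau)^2\|_3\leq C\beta.
\]
Chebyshev's inequality bounds the measure in question by $C_\eta(\eps^{3q}+\beta^3)\leq C_\eta\beta^{3/2}$.
\end{proof}

\subsection{The strain generated by the bad particles}\label{sec:badstrain}

We first show that a curve cannot move quickly near a point for long unless it is strongly accelerated.

\begin{lemma}\label{lem:occupation}
Let $J$ be a bounded interval, $Y\in W^{2,1}(J;\IR^3)$ and $r,w>0$. Then, with a universal constant $C$,
\begin{align}
\int_J\chi_r(Y)^2|\dot Y|^2\dd t&\leq Cr\Big(\sup_J|\dot Y|+\int_J|\ddot Y|\dd t\Big),\label{eq:occ1}\\
\big|\{t\in J:|Y|\leq r,\ |\dot Y|\geq w\}\big|&\leq Cr\Big(\frac1w+\frac1{w^2}\int_J|\ddot Y|\dd t\Big).\label{eq:occ2}
\end{align}
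\end{lemma}

\begin{proof}
Let $\psi\in C^1(\IR)$ satisfy $s\psi(s)\geq0$. We integrate the time derivative of $\arctan(Y_i/r)\psi(\dot Y_i)$ and use $\chi_r(Y)^2\leq(1+Y_i^2/r^2)^{-1}$. This gives
\[
\int_J\chi_r(Y)^2\dot Y_i\,\psi(\dot Y_i)\dd t\leq\pi r\Big(\sup_J|\psi(\dot Y_i)|+\|\psi'\|_\infty\int_J|\ddot Y|\dd t\Big).
\]
Now sum over $i$, with $\psi(s)=s$ for \eqref{eq:occ1} and $\psi(s)=s/(w^2+s^2)$ for \eqref{eq:occ2}.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:badstrain}
For $\eta>0$ and $\lambda$ large depending on $\eta$, we have $|\{x':\cN(H_\cB^\tau)\geq\eta\}|\leq C_\eta\beta^{3/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Decomposition.} For $0\leq k\leq\lambda T$, we define
\[
D_k:=\int_{I_k}\|F\|_\cB^2\dd t,\qquad\theta_k:=\Big(\frac{\eps D_k}\beta+\eps+e^{-k/2}\Big)^{1/2},\qquad d_k:=\beta^{1/2}\theta_k.
\]
By \eqref{eq:badenergy} and the Cauchy-Schwarz inequality,
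\begin{equation}\label{eq:theta}
\sum_k\theta_k^2\leq C,\qquad D_k\leq\lambda\beta\theta_k^2,\qquad\int_{I_k}\int_\cB|F|\dd\mu\dd t\leq\beta\theta_k.
\end{equation}
Since $\eps^{1/2}\leq\theta_k\leq C$ and $\beta\leq C\eps^2$, we have $\beta\leq d_k\leq1$ for large $\lambda$. Moreover, $\lambda\theta_k^{3/2}\geq\max\{1,\lambda e^{-k/2}\}$. So by \eqref{eq:test2} and \eqref{eq:uniform}, there is $C_1\geq1$ with
\begin{equation}\label{eq:C1}
\sup_{J_k}|V'|+\int_{J_k}|\dot V'|\dd t+\sup_{I_k}\|u_\cG\|_\infty\leq C_1\lambda\theta_k^{3/2}.
\end{equation}

Let $Y:=X-X'$, where $X$ is the trajectory of a bad particle. For $r\in2^{\mathbb Z}$ with $d_k<r\leq1$, we set
\[
n_k:=\int_{J_k}\int_\cB\frac{|F|}{|Y|^2}\one_{\{|Y|\leq d_k\}}\dd\mu\dd t,\qquad s_{k,r}:=\frac1{r^2}\int_{J_k}\int_\cB|F|\one_{\{|Y|\leq r\}}\dd\mu\dd t.
\]
These are functions of $x'$. By \eqref{eq:theta}, the region $|Y|>1$ contributes at most $C\beta\theta_k$ to $\int_{J_k}H_\cB(X')\dd t$. Therefore
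\begin{equation}\label{eq:decomp}
\cN(H_\cB^\tau)\leq C\sum_kn_k+C\bigg(\sum_k\Big(\sum_rs_{k,r}\Big)^2\bigg)^{1/2}+C\beta.
\end{equation}
By \eqref{eq:sheet} and \eqref{eq:theta},
\begin{equation}\label{eq:near}
\sum_k\|n_k\|_1\leq C\sum_kd_k\beta\theta_k\leq C\beta^{3/2}.
\end{equation}
Now fix $k$ and $r$, and put
\[
w:=2C_1\lambda\theta_k^{3/2}(r/d_k)^{1/4}.
\]
We write $s_{k,r}=s^{\mathrm{fast}}+s^{\mathrm{slow}}$, splitting the integrand according to $|V|>w$ or $|V|\leq w$.

\emph{Step 2: Fast particles.} By the Cauchy-Schwarz inequality,
\[
(s^{\mathrm{fast}})^2\leq\frac1{r^4}\bigg(\int_\cB\int_{J_k}\one_{\{|Y|\leq r,\,|V|>w\}}\dd t\dd\mu\bigg)\bigg(\int_{J_k}\int_\cB|F|^2\one_{\{|Y|\leq r\}}\dd\mu\dd t\bigg).
\]
By \eqref{eq:sheet}, the integral of the last bracket over $x'$ is at most $Cr^3D_k$. We estimate the first bracket uniformly in $x'$. By \eqref{eq:C1}, the inequality $|V|>w$ implies $|\dot Y|\geq w/2$. By \eqref{eq:char}, \eqref{eq:theta} and \eqref{eq:C1},
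\[
\int_\cB\int_{J_k}|\ddot Y|\dd t\dd\mu\leq C\beta(\lambda\theta_k+w).
\]
Hence \eqref{eq:occ2} bounds the first bracket by
\[
Cr\beta\Big(\frac1w+\frac{\lambda\theta_k}{w^2}\Big)\leq Cr\beta\Big(\frac{d_k}r\Big)^{1/4},
\]
where we used $\lambda\theta_k^{3/2}\geq1$ and $\lambda\theta_k^2\geq1$. Since $\lambda\beta^{1/2}\leq C$, we conclude that
\begin{equation}\label{eq:fast}
\|s^{\mathrm{fast}}\|_2^2\leq C\beta D_k\Big(\frac{d_k}r\Big)^{1/4}\leq C\beta^{3/2}\theta_k^2\Big(\frac{d_k}r\Big)^{1/4}.
\end{equation}

\emph{Step 3: Slow particles.} For $t\in I_k$, let $\cB':=\{\xi\in\cB:|V(t,\xi)|\leq w\}$ and
\[
h(t,y):=\int_{\cB'}|F|\one_{\{|X-y|\leq r\}}\dd\mu.
\]
As before, a tilde denotes evaluation at a second label. The Cauchy-Schwarz inequality gives
\[
h(t,y)^2\leq\int_{\cB'}\one_{\{|\tilde X-y|\leq r\}}\int_\cB|F|^2\one_{\{|X-\tilde X|\leq2r\}}\dd\mu\dd\tilde\mu,
\]
and therefore
\[
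\|h(t)\|_2^2\leq Cr^3\int_{\cB'}\|\chi_r(X-\tilde X)F\|_\cB^2\dd\tilde\mu.
\]
Since $r\geq\beta\geq\mu(\cB)$, we can apply \eqref{eq:local} with centre $\tilde X$. By \eqref{eq:split}, this replaces $F$ by $V-u_\cG(X)$, up to a constant factor. For $\tilde\xi\in\cB'$, we have $|V-u_\cG(X)|\leq|V-\tilde V|+2w$ by \eqref{eq:C1}. Thus
\[
\|h(t)\|_2^2\leq Cr^3\big(\cM_r(t)+\beta^2w^2\big),\qquad\cM_r:=\int_\cB\int_\cB\chi_r(X-\tilde X)^2|V-\tilde V|^2\dd\mu\dd\tilde\mu.
\]
Using the Cauchy-Schwarz inequality in time, \eqref{eq:sheet} and the definitions of $w$ and $d_k$, we obtain
\begin{equation}\label{eq:slow}
\|s^{\mathrm{slow}}\|_2^2\leq\frac{2\eps}{r^4}\int_{I_k}\|h\|_2^2\dd t\leq\frac{C\eps}r\int_{I_k}\cM_r\dd t+C\beta^{3/2}\theta_k^2\Big(\frac{d_k}r\Big)^{1/2}.
\end{equation}
To estimate $\cM_r$, note that \eqref{eq:char} and \eqref{eq:badenergy} imply
\[
\int_\cB\Big(\sup_t|V|+\int_0^{t_1}|\dot V|\dd t\Big)\dd\mu\leq\beta^{1/2}\|v\|_\cB+2\lambda\int_0^{t_1}\big(\beta+\beta^{1/2}\|F\|_\cB\big)\dd t\leq C\lambda^{3/2}\beta.
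\]
We apply \eqref{eq:occ1} to $X-\tilde X$ on the whole interval $(0,t_1)$ and integrate over $\cB\times\cB$. This yields
\begin{equation}\label{eq:Morawetz}
\frac\eps r\int_0^{t_1}\cM_r\dd t\leq C\lambda^{1/2}\beta^2.
\end{equation}

\emph{Step 4: Summation.} There are at most $C\log\lambda$ dyadic scales $r\in[\beta,1]$. The powers of $d_k/r$ in \eqref{eq:fast} and \eqref{eq:slow} form geometric series in $r$. Hence
\[
\Big\|\sum_rs_{k,r}\Big\|_2^2\leq C\beta^{3/2}\theta_k^2+C\log\lambda\sum_{\beta\leq r\leq1}\frac\eps r\int_{I_k}\cM_r\dd t.
\]
Summing over $k$ and using \eqref{eq:theta}, \eqref{eq:Morawetz} and $\beta^{1/2}\leq C\eps$, we find
\[
\sum_k\Big\|\sum_rs_{k,r}\Big\|_2^2\leq C\beta^{3/2}+C(\log\lambda)^2\lambda^{1/2}\beta^2\leq C\beta^{3/2}.
\]
The last term in \eqref{eq:decomp} is less than $\eta/3$ for large $\lambda$. The assertion now follows from \eqref{eq:near} and Chebyshev's inequality.
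\end{proof}

\subsection{The mass of the bad particles}

\begin{proof}[Proof of Proposition \ref{pro:bad}]
Assume \eqref{eq:bootstrap}, and let $\eta\in(0,c_0]$. By continuity, $\cN(H^\tau)=\min\{\Lambda(t_1,\xi'),c_0\}$. So Lemmas \ref{lem:goodstrain} and \ref{lem:badstrain} give
\[
|\{x':\Lambda(t_1,x',v')\geq\eta\}|\leq C_\eta\beta^{3/2}\qquad\text{for almost every }|v'|\leq\lambda.
\]
By Lemma \ref{lem:density} and Chebyshev's inequality,
\begin{equation}\label{eq:gain}
\mu\big(\{|v|>\lambda\}\cup\{\Lambda(t_1)\geq\eta\}\big)\leq\eps^{2q}\int_{\{|v|>\lambda\}}|v|^{2q}\dd\mu+C_\eta\beta\,\omega(C_\eta\beta^{3/2}).
\end{equation}
Both terms on the right are $o(\beta)$, and the first one is at most $\beta/4$. We choose $\lambda_0$ such that the right hand side is at most $\beta/2$ for $\eta=c_0/2$ and $\lambda\geq\lambda_0$. This choice is independent of $t_1$.

Let $\bar t:=\sup\{t\leq T:\mu(\cB_t)\leq\beta\}$. If $\bar t=0$, then $\mu(\cB_{\bar t})\leq\beta/4$. Otherwise \eqref{eq:gain} holds for all $t_1<\bar t$, and
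\[
\{\Lambda(\bar t)\geq c_0\}\subset\bigcup_{t_1<\bar t}\{\Lambda(t_1)\geq c_0/2\},
\]
where the union is increasing. In both cases $\mu(\cB_{\bar t})\leq\beta/2$. If $\bar t<T$, then $\cB_t$ decreases to $\cB_{\bar t}$ as $t\downarrow\bar t$, which contradicts the definition of $\bar t$. Hence $\bar t=T$ and $\mu(\cB_T)\leq\beta$. The second assertion is \eqref{eq:gain} with $t_1=T$.
\end{proof}

\begin{remark}\label{re:HS}
If $f_0\in L^\infty$ and $M_k<\infty$ for some $k>9$, then also the uniform bounds of \cite[Theorem 2.3]{HS23} hold without \eqref{eq:three}. Indeed, for fixed $\lambda$, the solution of \cite[Theorem 2.1]{HS23} has $f$, $u$ and the $k$-th moment bounded. So $H$ is bounded, and $\bar\Lambda(t):=\operatorname{ess\,sup}_\xi\Lambda(t,\xi)$ is continuous.

As long as $\bar\Lambda<c_0$, Lemma \ref{lem:density} bounds $\rho$ in $L^{1+k/3}$. The equation $\eps\dot V=g-R_{\IR^6}V$ then gives $\|F\|\leq\|V\|\leq C$. Hence $\|u\|_\infty\leq C$, and $|V|+|F|\leq2|v|+C$ by \eqref{eq:Duhamel}. By \eqref{eq:push}, $[|F|]$ is bounded in $L^1\cap L^{(k+3)/4}$, and $(k+3)/4>3$. Thus $H\leq C$ and $\bar\Lambda\leq C\eps^{1/2}$. For large $\lambda$, the $k$-th moment, $\|\rho\|_{1+k/3}$ and $\|u\|_{W^{1,\infty}}$ are therefore bounded on $[0,T]$, uniformly in $\lambda$.
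\end{remark}

\section{Proof of the convergence results}

By Proposition \ref{pro:bad}, the estimates of Section 3 hold with $t_1=T$, $\cG=\cG_T$ and $\cB=\cB_T$. Let $X_\ast(t,x)$ be the flow of $g+u_\ast$, which preserves volume. We regard $X_\ast$ and $V_\ast:=\dot X_\ast$ as functions of $\xi$, so that $f_\ast=(X_\ast,V_\ast)_\#\mu$. We set
\[
Z:=\|X-X_\ast\|_\cG,\qquad U:=V-V_\ast,\qquad\tilde u:=S(g\one_\cG),
\]
and let $L:=1$ if $p>3$ and $L:=(\log\lambda)^{2/3}$ if $p=3$.

\subsection{Error estimates for the particle and fluid velocities}\label{sec:error}

\begin{lemma}\label{lem:errors}
We have
\begin{equation}\label{eq:limit}
|V_\ast|+|\dot V_\ast|\leq C,\qquad|u_\ast(t,x)-u_\ast(t,y)|\leq CL(|x-y|+\eps).
\end{equation}
Moreover, if $\sigma\geq0$ and $\|\sigma\|_1+\|\sigma\|_p\leq C$, then
\begin{equation}\label{eq:errors}
\|u_\cB\|_{L^2(\sigma)}\leq CL\eps,\qquad\|\tilde u-u_\ast\|_{L^2(\sigma)}\leq C(Z+\eps).
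\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_\ast$ is bounded in $L^1\cap L^3$, the field $u_\ast$ is bounded in $W^{1,6}\subset C^{0,1/2}$. We differentiate the identity $V_\ast=g+\int\Phi(X_\ast-\tilde X_\ast)g\dd\tilde\mu$ in time and obtain
\[
|\dot V_\ast|\leq C\int\frac{|V_\ast-\tilde V_\ast|}{|X_\ast-\tilde X_\ast|^2}\dd\tilde\mu\leq C\int\frac{\rho_\ast(y)}{|X_\ast-y|^{3/2}}\dd y\leq C.
\]

Let an upper index $\delta$ denote mollification at the scale $\delta:=\eps^2$. Then $|\nabla^j\Phi^\delta(x)|\leq C(\delta+|x|)^{-1-j}$ for $j=0,1$. By H\"older's inequality,
\begin{equation}\label{eq:L}
\sup_y\int\frac{\sigma(x)}{(\delta+|x-y|)^2}\dd x\leq CL.
\end{equation}
For $\sigma=\rho_\ast$, this gives $\|\nabla u_\ast^\delta\|_\infty\leq CL$. Since $\|u_\ast-u_\ast^\delta\|_\infty\leq C\delta^{1/2}$, we obtain \eqref{eq:limit}.

Interpolation between $L^2$ and $L^6$ gives $\|u_\cB-u_\cB^\delta\|_3\leq C\delta^{1/2}\|\nabla u_\cB\|_2$. Minkowski's inequality and \eqref{eq:L} give $\|u_\cB^\delta\|_{L^2(\sigma)}\leq CL^{1/2}\int_\cB|F|\dd\mu$. As $\|\cdot\|_{L^2(\sigma)}\leq C\|\cdot\|_3$, the first estimate in \eqref{eq:errors} follows from \eqref{eq:uniform}.

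Finally,
\[
\tilde u(y)-u_\ast(y)=\int_\cG\big(\Phi(y-X)-\Phi(y-X_\ast)\big)g\dd\mu-\int_\cB\Phi(y-X_\ast)g\dd\mu.
\]
By \eqref{eq:Phi}, the first term is bounded by $\cI\nu$, where $\nu$ is the sum of the push-forwards of $|X-X_\ast|\one_\cG\mu$ under $X$ and under $X_\ast$. The estimate \eqref{eq:push} applies to both maps and gives $\|\nu\|_{3/2}\leq CZ$. Hence $\|\cI\nu\|_3\leq CZ$. Similarly, $(X_\ast)_\#(\one_\cB\mu)$ has $L^{6/5}$-norm at most $C\beta^{1/2}$, so the second term has $L^6$-norm at most $C\eps$. This proves the second estimate in \eqref{eq:errors}.
\end{proof}

\begin{lemma}\label{lem:good}
For $t\leq T$, we have $Z(t)\leq C\gamma_\lambda$ and
\[
\|U(t)\|_\cG+\|F(t)-g\|_\cG\leq Ce^{-c\lambda t}E_0+C\gamma_\lambda.
\]
\end{lemma}

\begin{proof}
Let $\Theta:=\tilde u(X)+u_\cB(X)-u_\ast(X_\ast)$. By Lemma \ref{lem:errors} with $\sigma=\rho_\cG$, we have $\|\Theta\|_\cG\leq CL(Z+\eps)$. On $\cG$, we have $g=R_\cG(g+\tilde u(X))$. So \eqref{eq:split} and \eqref{eq:char} give
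\begin{equation}\label{eq:U}
F-g=R_\cG(U-\Theta),\qquad\eps\dot U=-R_\cG(U-\Theta)-\eps\dot V_\ast.
\end{equation}
By \eqref{eq:rhoG} and \eqref{eq:limit},
\[
\eps\frac{\mathrm d}{\mathrm dt}\|U\|_\cG\leq-c\|U\|_\cG+CL(Z+\eps),\qquad\dot Z\leq\|U\|_\cG.
\]
Thus $\zeta:=cZ+\eps\|U\|_\cG+\eps$ satisfies $\dot\zeta\leq CL\zeta$ and $\zeta(0)\leq C\eps$. Gronwall's inequality yields $Z\leq C\eps e^{CL}$. Inserting this into the inequality for $\|U\|_\cG$, and then into \eqref{eq:U}, finishes the proof.
\end{proof}

\subsection{Convergence of weak solutions}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence was shown in Lemma \ref{lem:existence}. For the bad particles, \eqref{eq:badenergy} and \eqref{eq:limit} give
\begin{equation}\label{eq:badfinal}
\|U\|_\cB+\|X-X_\ast\|_\cB\leq C\big(\|v\|_\cB+\lambda b^{1/2}\big)\leq C\lambda\beta^{1/2}.
\end{equation}

\emph{Proof of (ii).} By \eqref{eq:badfinal} and H\"older's inequality, the $L^q(\cB,\mu)$-norms of $U$ and $X-X_\ast$ are at most $C\lambda\beta^{1/q}\leq C\eps$. Together with Lemma \ref{lem:good}, this proves the estimates in $W_q$, since $\mu$ induces a coupling of $f$ and $f_\ast$. For the fluid velocity, we write
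\[
u-u_\ast=S\big((F-g)\one_\cG\big)+(\tilde u-u_\ast)+u_\cB.
\]
The $L^6$-norm of the first term is at most $C\|F-g\|_\cG$ by \eqref{eq:K}. The other two terms are estimated by \eqref{eq:errors} with $\sigma=\one_{B_1(y)}$.

\emph{Proof of (i).} We take $p=3$ and $q=1$. By Proposition \ref{pro:bad}, $b=o(\eps^2)$, so the middle expression in \eqref{eq:badfinal} tends to zero. With Lemma \ref{lem:good}, this proves the assertions on $W_2$. It also shows that $\sup_t\|X-X_\ast\|\to0$.

For the convergence in $L^1$, fix $\eta\in(0,c_0]$ and $0\leq\psi\in C_c(\IR^6)$. The functions $\psi_t(y,v):=\psi(X_\ast(t)^{-1}(y),v)$, $t\leq T$, are uniformly equicontinuous. Let $\cA:=\{\Lambda(T)<\eta\}$. Then
\[
f_0\leq\one_\cA\psi_t(X,v)+\nu_t,\qquad\nu_t:=\one_{\cA^c}f_0+|f_0-\psi|+\one_{\{f_0>0\}}\big(\psi-\psi_t(X,v)\big)_+.
\]
We have $\mu(\cA^c)\to0$ by Proposition \ref{pro:bad}. The last term in $\nu_t$ is bounded by $\psi$. It tends to zero in measure, uniformly in $t$, because $\psi=\psi_t(X_\ast,v)$ and because Lebesgue measure on $\{f_0>0\}\cap\supp\psi$ is finite and absolutely continuous with respect to $\mu$. Hence $\limsup_\lambda\sup_t\|\nu_t\|_{L^1}\leq\|f_0-\psi\|_{L^1}$.

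By Lemma \ref{lem:compression}, $\rho(t)\leq e^{C_0\eta}\int\psi_t\dd v+X(t)_\#\nu_t$. Since $X_\ast$ preserves volume, we also have $\|\int\psi_t\dd v-\rho_\ast(t)\|_1\leq\|f_0-\psi\|_{L^1}$. Therefore
\[
\limsup_{\lambda\to\infty}\sup_{t\leq T}\|(\rho-\rho_\ast)_+\|_1\leq(e^{C_0\eta}-1)\|\psi\|_{L^1}+2\|f_0-\psi\|_{L^1}.
\]
The right hand side can be made arbitrarily small. As $\rho$ and $\rho_\ast$ have the same mass, this proves (i).

\emph{Proof of (iii).} Let $m:=|\int U(0)\dd\mu|>0$. By \eqref{eq:uniform} and \eqref{eq:limit}, $\|\dot U\|\leq C\lambda$. Testing with truncations of a linear function, we get
\[
W_1(\rho(t),\rho_\ast(t))\geq\Big|\int(X-X_\ast)\dd\mu\Big|\geq mt-C\lambda t^2.
\]
It remains to choose $t=m/(2C\lambda)$.
\end{proof}

\subsection{Convergence for Lipschitz data}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Here the constants may depend on $f_0$. By \cite[Lemma 3.6 and Section 4.3]{Hof18b}, the following bounds hold uniformly for large $\lambda$: the support of $f$ is bounded on $[0,T]$, $\rho$ is bounded in $W^{1,\infty}((0,T)\times\IR^3)$, and $u$ is bounded in $L^\infty(0,T;W^{2,\infty})$. By \cite[Theorem 1.1]{Hof18b}, the limit $(\rho_\ast,u_\ast)$ inherits these bounds.

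Hence $H\leq C$ and $\Lambda\leq C\eps^{1/2}$, so that $\mu(\cB)=0$. Lemma \ref{lem:good} with $p=4$ gives
\[
\|F-g\|\leq C\vartheta,\qquad\vartheta(t):=e^{-c\lambda t}+\eps,
\]
where we may assume $c<1$. By the proof of Lemma \ref{lem:compression}, $X(t,\cdot,v)$ is an injective local diffeomorphism. It is at bounded distance from the identity, and is thus a diffeomorphism of $\IR^3$. By \eqref{eq:zeta} and \eqref{eq:logdet}, its Jacobian is $1+O(\eps)$.

Choose $Q$ with $\supp f_0\subset B_Q(0)$, and let $Z_\infty(t)$ be the supremum of $|X-X_\ast|$ over $x\in\IR^3$ and $|v|\leq Q$. We have
\[
\rho(t,y)=\int\frac{f_0}{\det\nabla_xX(t)}\big(X(t,\cdot,v)^{-1}(y),v\big)\dd v,\qquad\rho_\ast(t,y)=\int f_0\big(X_\ast(t)^{-1}(y),v\big)\dd v.
\]
Since $f_0$ and $X_\ast(t)^{-1}$ are Lipschitz, it follows that $\|\rho-\rho_\ast\|_\infty\leq C(Z_\infty+\eps)$. From
\begin{equation}\label{eq:udiff}
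u-u_\ast=\Phi\ast\big((\rho-\rho_\ast)g\big)+S(F-g),
\end{equation}
we then get $\|u-u_\ast\|_\infty\leq C(Z_\infty+\vartheta)$. Moreover,
\begin{equation}\label{eq:Upoint}
\eps\dot U+U=u(X)-u_\ast(X_\ast)-\eps\dot V_\ast,
\end{equation}
and $|U|\leq C$ for $|v|\leq Q$. Integration in time gives $Z_\infty(t)\leq C\eps+C\int_0^tZ_\infty\dd s$. Thus $Z_\infty\leq C\eps$ and $\|\rho-\rho_\ast\|_\infty\leq C\eps$. Interpolation with the Lipschitz bounds yields the estimate in $C^{0,\alpha}$.

The right hand side of \eqref{eq:Upoint} is now bounded by $C\vartheta$. Hence $|U|\leq C\vartheta$ and
\[
|F-g|\leq|U|+|u(X)-u_\ast(X_\ast)|\leq C\vartheta\qquad\text{on }\supp f_0.
\]
So both forces in \eqref{eq:udiff} are bounded by $C\vartheta$, and their supports are uniformly bounded. Since $\Phi$ and $\nabla\Phi$ are locally integrable, $\|u-u_\ast\|_{W^{1,\infty}}\leq C\vartheta$.
\end{proof}

\end{document}
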